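\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SU}{\operatorname{SU}}

\begin{document}
\title{\Large\bf Bounded Mixing Solutions of the Wave Equation\\ in Odd Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary random solution of the wave equation in an odd number $d\ge3$ of space dimensions is known to be Gaussian if its data satisfy a uniform mixing condition. We settle, in the negative, the question whether mixing in the sense of ergodic theory is enough. For every odd $d\ge3$ and every Schwartz function $a$, we construct a stationary solution with spectral measure $|a(\xi)|^2|\xi|^{-1}d\xi$ that is mixing of all orders and is bounded on all of space-time by a deterministic constant. In every even dimension, we also give an explicit solution of the free Schr\"odinger equation that has absolutely continuous spectrum and is bounded uniformly in space and time.
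\end{abstract}

\section{Introduction}

By a \emph{stationary wave} we mean a random smooth function $u:\R\times\R^d\to\R$, with mean zero and finite variance, which solves
\[
\partial_t^2u=\Delta u
\]
and whose law is invariant under all translations of $\R^{1+d}$. Its covariance has the form
\[
\E\,u(t,x)u(0,0)=\int_{\R^d}\cos 2\pi(t|\xi|+x\cdot\xi)\,d\sigma(\xi),
\]
and we call $\sigma$ the \emph{spectral measure}. The wave is \emph{mixing of all orders} if, for every $k$ and all events $A_1,\dots,A_k$ determined by $u$, their translates satisfy
\[
\mathbb P(T_{y_1}A_1\cap\dots\cap T_{y_k}A_k)\longrightarrow\mathbb P(A_1)\cdots\mathbb P(A_k)
\]
as the mutual distances of $y_1,\dots,y_k\in\R^{1+d}$ tend to infinity. The case $k=2$ is \emph{mixing}. A Gaussian wave with a nonzero absolutely continuous spectral measure is mixing, and is therefore almost surely unbounded.

For $d\ge2$, dispersion suggests that there are no other mixing waves. When $d=3$, Kirchhoff's formula expresses $u(t,x)$ through integrals of the data over a sphere of radius $|t|$, and the leading term is normalized by the square root of the area. This is the normalization of the central limit theorem, while the law of $u(t,x)$ does not depend on $t$. One is led to the following question.
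\begin{quote}
\emph{Must a mixing stationary wave be Gaussian? Must it at least be unbounded, unless it vanishes?}
\end{quote}
We have not seen this printed as a conjecture, but it is what the known Gaussianity theorems leave open.

Dudnikova, Komech, Ratanov and Suhov \cite{DKRS} treated all odd $d\ge3$. They proved that translation-invariant random data evolve to a Gaussian law if they satisfy moment assumptions and a mixing condition of Rosenblatt or Ibragimov--Linnik type. Such a condition is uniform over all events in two distant regions, so it is much stronger than mixing. In another direction, Foia\c s and Str\u atil\u a \cite{FS} showed that thinness of the spectrum can by itself force an ergodic process to be Gaussian. Their theorem concerns continuous spectral measures carried by Kronecker sets. Invariant random waves also appear in the formulation of Berry's conjecture by Ab\'ert, Bergeron and Le Masson \cite{ABLM}.

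On the side of boundedness, He, Wang, Zhang and Zhu \cite{HWZZ} recently found uniformly bounded eigenbases, and hence bounded standing waves, on every sphere of dimension at least three. No mixing property is involved there. The closest source of non-Gaussian laws is the theory of quadratic exponential sums, developed by Jurkat and van Horne \cite{JvH}, Marklof \cite{Marklof}, Cellarosi and Marklof \cite{CM}, and Marklof and Welsh \cite{MW}. Those sums are values of theta functions on spaces with cusps, and their limit laws have heavy tails when the linear phase is random. Cellarosi and Osman \cite{CO} obtained compactly supported laws for special rational parameters, but spatial translations do not preserve these parameters.

Our main result answers both parts of the question in all the dimensions covered by \cite{DKRS}.

\begin{theorem}\label{thm:main}
Let $d\ge3$ be odd and let $a\in\Sc(\R^d)$. There is a stationary wave $u$ with the following properties.
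\begin{enumerate}
\item[\textup{(i)}] Its spectral measure is $|a(\xi)|^2|\xi|^{-1}\,d\xi$.
\item[\textup{(ii)}] It is mixing of all orders.
\item[\textup{(iii)}] There is a deterministic constant $C(a)$ such that every realization satisfies
\[
\sup_{(t,x)\in\R^{1+d}}|u(t,x)|\le C(a).
\]
\end{enumerate}
One constant serves for all the dilates $a_s(\xi)=s^{(d-1)/2}a(s\xi)$, $s>0$. These all give the same variance.
\end{theorem}

In particular, the mixing hypothesis of \cite{DKRS} cannot be weakened to mixing of all orders, even for bounded data with rapidly decaying covariances.

\begin{cor}\label{cor:data}
Let $d\ge3$ be odd. There is a non-Gaussian probability measure on smooth Cauchy data that is invariant under the wave flow, and is invariant and mixing of all orders under spatial translations. Each derivative of the data is bounded by a deterministic constant, and the covariances of the data are Schwartz functions.
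\end{cor}

The same method gives an explicit formula for the Schr\"odinger equation. Write $\e(s)=e^{2\pi is}$. Let $r=2^{1/4}$ and $\OO=\Z[r]$. For $\nu\in\Q(r)$, let $\nu_+,\nu_-,\nu_0$ be its images under the embeddings that send $r$ to $r$, $-r$, $ir$, respectively. For vectors we apply the embeddings coordinatewise.

\begin{theorem}\label{thm:schr}
Let $d=2n$ and $f\in\Sc(\R^d)$. For a suitable constant $c_n>0$, the function
\[
u(t,x)=c_n\sum_{\nu\in\OO^n}e^{-\pi|\nu_0|^2}\int_{\R^n}
f(\nu_+,y)\,\e\big(x\cdot(\nu_+,y)-t|(\nu_+,y)|^2-\nu_-\cdot y\big)\,dy
\]
is a solution of $2\pi i\,\partial_tu+\Delta u=0$ that is bounded on $\R^{1+d}$. For all $t,s\in\R$ and $x_0\in\R^d$,
\[
\lim_{R\to\infty}\frac1{(2R)^d}\int_{[-R,R]^d}u(t+s,x+x_0)\overline{u(t,x)}\,dx
=\int_{\R^d}|f(\xi)|^2\e(x_0\cdot\xi-s|\xi|^2)\,d\xi .
\]
\end{theorem}

Both theorems come from a random tempered distribution $W$ on $\C^n$ that has the covariance of white noise, although each $W(f)$ is a bounded random variable. It is built from the theta distribution of a lattice in phase space. After Poisson summation, $|W(f)|^2$ is at most the sum of a rapidly decreasing function over a transformed copy of this lattice. The norm form of $\Z[\sqrt2]$ keeps these copies uniformly separated under the whole group $\SU(n,n)$. This group contains multiplication by $\e(z^*Hz)$ for every Hermitian matrix $H$, and its action is mixing. Finally, for odd $d$ the light cone is parametrized by Hermitian forms on $\C^{(d+1)/2}$, so space-time translations become such multiplications.

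Several ingredients are due to others. Theta distributions and their invariance are Weil's \cite{Weil}, and Kazhdan \cite{Kazhdan} used them on compact quotients of unitary groups. The realization of massless fields in $3+1$ dimensions inside the oscillator representation of $\mathrm U(2,2)$ is classical; see Mack and Todorov \cite{MT}. Our estimate follows the scheme of squaring, Poisson summation and separation by a norm form that Wang, Zhang and Zhu \cite[Lemmas 2.1 and 2.4]{WZZ} use for a fixed quadratic phase. Here the estimate must hold for all Hermitian phases at once. Random lattices were used by Kallenberg \cite{Kallenberg} to construct unexpected stationary line processes, which are the particle analogue of stationary waves.

We do not settle the question for even $d$, or its analogue for the Helmholtz equation.

In Section~\ref{sec:prelim} we construct $W$ and establish its properties. In Section~\ref{sec:proof} we parametrize the cone and prove the three statements above.

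\section{Preliminaries}\label{sec:prelim}

We identify $\C^k$ with $\R^{2k}$, and a dot always denotes the real inner product. The $L^2$ inner product is linear in its first argument. For $v=(q,p)$ in the phase space $V=\R^m\times\R^m$, set
\[
\rho(v)\Phi(y)=\e\big(p\cdot(y-\tfrac q2)\big)\Phi(y-q),\qquad
\omega\big((q,p),(q',p')\big)=p\cdot q'-q\cdot p'.
\]
Then
\begin{equation}\label{eq:weyl}
\rho(v)\rho(v')=\e\big(\tfrac12\omega(v,v')\big)\rho(v+v')=\e(\omega(v,v'))\rho(v')\rho(v).
\end{equation}
If $\Phi,\Psi$ are Schwartz functions, so is $v\mapsto\langle\rho(v)\Phi,\Psi\rangle$. We use three published results.

\begin{enumerate}
\item[(A)] \cite{Weil}, \cite[Chapter 4]{Folland}. There is a connected Lie group $\Mp(V)$ of unitary operators on $L^2(\R^m)$ which is a double cover of $\Sp(V)$. An operator $U$ above $g$ satisfies $U\rho(v)U^{-1}=\rho(gv)$. The group $\Mp(V)$ contains the unitary dilations and multiplication by $\e(Q)$ for every real quadratic form $Q$. If $U_1\in\Mp(V_1)$, then $U_1\otimes I\in\Mp(V_1\oplus V_2)$. The operators $\zeta\rho(v)U$, with $|\zeta|=1$, $v\in V$ and $U\in\Mp(V)$, form a Lie group that acts continuously on $\Sc(\R^m)$. We call $g$ the \emph{linear part} of $\zeta\rho(v)U$.

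\item[(B)] \cite{BHC,MosTam}. If a semisimple algebraic group over $\Q$ has no nontrivial rational unipotent element, then its arithmetic subgroups are cocompact in its group of real points.

\item[(C)] \cite{HM,Mozes}. An ergodic action of a connected noncompact simple Lie group with finite center, by measure-preserving maps of a standard probability space, is mixing of all orders.
\end{enumerate}

Fix $n\ge1$. Let $F=\Q(r)$, and let $\Tr\nu=\nu_++\nu_-+2\operatorname{Re}\nu_0$ be the trace from $F$ to $\Q$. Since $r$ has minimal polynomial $X^4-2$, the dual of $\OO$ under the trace form is $\OO^*=(4r^3)^{-1}\OO$. Hence
\[
L=\{(\nu_+,\nu_-,\nu_0):\nu\in\OO^n\},\qquad
L^*=\{(\mu_+,\mu_-,2\overline{\mu_0}):\mu\in(\OO^*)^n\}
\]
are dual lattices in $\R^n\times\R^n\times\C^n$. Write $|L|$ for the covolume of $L$. For $\Phi\in\Sc(\C^n\times\C^n)$, define
\begin{equation}\label{eq:theta}
\mathcal F\Phi(x,\eta,z')=\int_{\R^n}\Phi(x+iy,z')\e(-\eta\cdot y)\,dy,\qquad
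\theta(\Phi)=|L|^{1/2}\sum_{\ell\in L}\mathcal F\Phi(\ell).
\end{equation}

From now on $V=V_1\oplus V_2$, where $V_j=\C^n\times\C^n$ is the phase space of the $j$th variable of $\Phi$. Thus $\dim_\R V=8n$. For $\nu,\mu\in F^n$, set
\[
\iota(\nu,\mu)=\big((\nu_+-i\mu_-,\ \mu_++i\nu_-),\ (\nu_0,\ 2\overline{\mu_0})\big)\in V_1\oplus V_2,
\]
and let $\Lambda=\iota(\OO^n\times(\OO^*)^n)$. The Fourier transform conjugates $\rho(q,p)$ to $\rho(p,-q)$. Consequently $\mathcal F$ conjugates $\rho(\iota(\nu,\mu))$ to
\[
\rho\big((\nu_+,\nu_-,\nu_0),(\mu_+,\mu_-,2\overline{\mu_0})\big).
\]
So $\Lambda$ is a symplectic image of $L\times L^*$. In particular, $\Lambda$ is its own dual under $\omega$, and
\begin{equation}\label{eq:trace}
\omega\big(\iota(\nu,\mu),\iota(\nu',\mu')\big)=\Tr(\mu^T\nu'-\nu^T\mu').
\end{equation}

\begin{lemma}\label{lem:poisson}
There is a function $\varepsilon:\Lambda\to\{\pm1\}$ with $\varepsilon(0)=1$ such that the following hold.
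\begin{enumerate}
\item[\textup{(i)}] We have $\theta\circ\rho(\lambda)=\varepsilon(\lambda)\theta$ for all $\lambda\in\Lambda$. Every tempered distribution with this property is a multiple of $\theta$.
\item[\textup{(ii)}] For Schwartz functions $\Phi,\Psi$ and $v\in V$,
\[
\theta(\rho(v)\Phi)\,\overline{\theta(\rho(v)\Psi)}
=\sum_{\lambda\in\Lambda}\varepsilon(\lambda)\e(\omega(\lambda,v))\langle\rho(\lambda)\Phi,\Psi\rangle ,
\]
and the series converges absolutely.
\item[\textup{(iii)}] The mean of the function in \textup{(ii)} over $v\in V/\Lambda$ is $\langle\Phi,\Psi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
After conjugating by $\mathcal F$, we may assume that $\theta(\Phi)=|L|^{1/2}\sum_L\Phi(\ell)$ and $\Lambda=L\times L^*$. Put $\varepsilon(k,p)=(-1)^{k\cdot p}$. The identity in (i) is then immediate.

Suppose that a distribution has the same property. In coordinates given by a basis of $L$, it is annihilated by each function $\e(y_j)-1$. It is therefore a sum of point masses on $L$. Invariance under translation by $L$ makes these masses equal. This proves (i).

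By Poisson summation in $\ell$,
\[
\theta(\Phi)\overline{\theta(\Psi)}
=\sum_{k\in L}|L|\sum_{\ell\in L}\Phi(\ell-k)\overline{\Psi(\ell)}
=\sum_{k\in L}\sum_{p\in L^*}\int\Phi(y-k)\overline{\Psi(y)}\e(p\cdot y)\,dy .
\]
The integral equals $\varepsilon(k,p)\langle\rho(k,p)\Phi,\Psi\rangle$, which decreases rapidly. This is (ii) for $v=0$. The general case follows from $\rho(v)^{-1}\rho(\lambda)\rho(v)=\e(\omega(\lambda,v))\rho(\lambda)$. Integrating (ii) term by term gives (iii).
\end{proof}

Define quadratic forms on $V_1$ and $V_2$ by
\[
h_1(z,w)=\operatorname{Im}(z^*w),\qquad h_2(z',w')=|z'|^2+\tfrac14|w'|^2 .
\]
Let $K=\Q(r^2)=\Q(\sqrt2)$, and let $\tau$ be the automorphism of $F$ with $\tau r=-r$. The formula
\[
h(\nu,\mu)=\nu^T\tau\nu+\mu^T\tau\mu
\]
defines a $K$-valued quadratic form on $F^n\times F^n$. Write $\iota(\nu,\mu)=(v_1,v_2)$. The images of $h(\nu,\mu)$ under the two real embeddings of $K$ are
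\begin{equation}\label{eq:conj}
\nu_+\cdot\nu_-+\mu_+\cdot\mu_-=h_1(v_1),\qquad |\nu_0|^2+|\mu_0|^2=h_2(v_2).
\end{equation}

\begin{lemma}\label{lem:sep}
Let $\lambda=(\lambda_1,\lambda_2)\in\Lambda\setminus\{0\}$. Then
\begin{equation}\label{eq:norm}
|h_1(\lambda_1)|\,h_2(\lambda_2)\ge2^{-11}.
\end{equation}
If $g_1,g_2$ are linear maps preserving $h_1,h_2$, respectively, then $|(g_1\lambda_1,g_2\lambda_2)|\ge\frac14$.
\end{lemma}

\begin{proof}
Write $\lambda=\iota(\nu,\mu)$. Since $4r^3\,\tau(4r^3)=-32r^2$, the number $32r^2h(\nu,\mu)$ belongs to $\Z[r^2]$. It is nonzero, because the second expression in \eqref{eq:conj} is positive. Its norm is $-2^{11}h_1(\lambda_1)h_2(\lambda_2)$, and this is a nonzero integer. Hence \eqref{eq:norm} holds.

Put $v_j=g_j\lambda_j$. We have $|h_1(v_1)|\le\frac12|v_1|^2$ and $h_2(v_2)\le|v_2|^2$. Thus \eqref{eq:norm} gives $|v_1||v_2|\ge2^{-5}$, and therefore $|v_1|^2+|v_2|^2\ge2^{-4}$.
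\end{proof}

Let $G$ be the group of complex linear maps of $V_1$ that have determinant one and preserve $h_1$. Since $h_1$ is a Hermitian form of signature $(n,n)$, we have $G\cong\SU(n,n)$.

\begin{lemma}\label{lem:group}
We have $G\subset\Sp(V_1)$. There are a compact group $G'\subset\Sp(V_2)$ preserving $h_2$ and a discrete cocompact subgroup $\Gamma\subset G\times G'$ such that $\Gamma$ preserves $\Lambda$ and has dense projection to $G'$.
\end{lemma}

\begin{proof}
The map $J(\nu,\mu)=(\tau\mu,-\tau\nu)$ is $K$-linear, satisfies $J^2=-I$, and preserves $h$. It makes $F^n\times F^n$ a $2n$-dimensional Hermitian space over $K(i)$. Let $\mathbf S$ be the special unitary group of this space, regarded as a semisimple group over $\Q$ by restriction of scalars.

The map $\iota$ identifies $(F^n\times F^n)\otimes_\Q\R$ with $V_1\oplus V_2$, and the summands correspond to the two real embeddings of $K$. On $V_1$ the map $J$ is multiplication by $i$. Indeed, it sends $\nu_+-i\mu_-$ to $\mu_-+i\nu_+$, and it sends $\mu_++i\nu_-$ to $-\nu_-+i\mu_+$. By \eqref{eq:conj},
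\[
\mathbf S(\R)=G\times G_2,
\]
where $G_2\cong\SU(2n)$ preserves the positive definite form $h_2$.

The polar form of $h$ is
\[
\beta\big((\nu,\mu),(\nu',\mu')\big)=\Tr_{F/K}(\nu^T\tau\nu'+\mu^T\tau\mu').
\]
By \eqref{eq:trace}, $\omega=\Tr_{K/\Q}\beta(J\,\cdot,\cdot)$. Hence $G$ and $G_2$ preserve $\omega$.

Let $\Gamma$ be the stabilizer of $\Lambda$ in $\mathbf S(\R)$, which is an arithmetic subgroup. The group $\mathbf S(\Q)$ embeds in the compact group $G_2$, so it has no nontrivial unipotent element. By (B), $\Gamma$ is cocompact in $G\times G_2$. Let $G'$ be the closure of its projection to $G_2$. Then $\Gamma$ is also cocompact in the closed subgroup $G\times G'$.
\end{proof}

Let $\JJ$ be the Lie group of all operators $\zeta\rho(v)U$ in (A) whose linear part belongs to $G\times G'$. Its Heisenberg subgroup $N=\{\zeta\rho(v)\}$ is closed and normal, and $\JJ/N=G\times G'$. Put $\varphi(z')=2^{n/2}e^{-\pi|z'|^2}$, so that $\|\varphi\|_2=1$. For $f\in\Sc(\C^n)$, define the finite number
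\[
B(f)=\Big(\sup_{v\in V_1}(1+|v|)^{8n+1}|\langle\rho(v)f,f\rangle|\Big)^{1/2}.
\]

\begin{proposition}\label{prop:bound}
There is a constant $C_n$ such that, for every $f\in\Sc(\C^n)$ and every $U\in\JJ$,
\[
|\theta(U(f\otimes\varphi))|\le C_nB(f).
\]
\end{proposition}

\begin{proof}
Let $\Phi=f\otimes\varphi$. For $v=(v_1,v_2)$,
\[
|\langle\rho(v)\Phi,\Phi\rangle|=|\langle\rho(v_1)f,f\rangle|\,|\langle\rho(v_2)\varphi,\varphi\rangle|
\le B(f)^2B(\varphi)^2(1+|v|)^{-8n-1}.
\]
Let $g$ be the linear part of $U$. Then $U^{-1}\rho(\lambda)U$ is a unimodular multiple of $\rho(g^{-1}\lambda)$. By Lemma~\ref{lem:poisson}(ii),
\[
|\theta(U\Phi)|^2\le B(f)^2B(\varphi)^2\sum_{v\in g^{-1}\Lambda}(1+|v|)^{-8n-1}.
\]
By Lemma~\ref{lem:sep}, the open balls of radius $\frac18$ around the points of $g^{-1}\Lambda$ are disjoint. The last sum is therefore at most a constant, depending only on $n$, times $\int_V(1+|v|)^{-8n-1}dv$. This integral is finite because $\dim V=8n$.
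\end{proof}

Let $D$ be the group of those $U\in\JJ$ that have linear part in $\Gamma$ and satisfy $\theta\circ U=\theta$.

\begin{lemma}\label{lem:lattice}
We have $D\cap N=\{\varepsilon(\lambda)\rho(\lambda):\lambda\in\Lambda\}$, and $D$ maps onto $\Gamma$. Consequently, $D$ is discrete and cocompact in $\JJ$.
\end{lemma}

\begin{proof}
The operators $\varepsilon(\lambda)\rho(\lambda)$ lie in $D$ by Lemma~\ref{lem:poisson}(i). Suppose that $\zeta\rho(v)\in D$. Its commutator with $\varepsilon(\lambda)\rho(\lambda)$ is the scalar $\e(\omega(v,\lambda))$. This scalar fixes $\theta$, so it equals one for every $\lambda\in\Lambda$. Hence $v\in\Lambda$, and then $\zeta=\varepsilon(v)$.

Let $\gamma\in\Gamma$, and choose $U_\gamma\in\Mp(V)$ above it. Then
\[
\theta\circ U_\gamma\rho(\lambda)=\varepsilon(\gamma\lambda)\,\theta\circ U_\gamma,\qquad\lambda\in\Lambda .
\]
By \eqref{eq:weyl}, $\varepsilon(\lambda+\lambda')=(-1)^{\omega(\lambda,\lambda')}\varepsilon(\lambda)\varepsilon(\lambda')$. Since $\gamma$ preserves $\omega$, the function $\varepsilon(\gamma\lambda)/\varepsilon(\lambda)$ is a character of $\Lambda$. Write it as $\e(\omega(\lambda,v))$ with $v\in V$, and put $U=U_\gamma\rho(v)$. By \eqref{eq:weyl},
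\[
\theta\circ U\rho(\lambda)=\e(\omega(v,\lambda))\,\varepsilon(\gamma\lambda)\,\theta\circ U=\varepsilon(\lambda)\,\theta\circ U .
\]
Lemma~\ref{lem:poisson}(i) now gives $\theta\circ U=c\,\theta$ for some $c\in\C$. For every Schwartz function $\Phi$ and every $v'\in V$, it follows that
\[
|\theta(\rho(\gamma v')U\Phi)|^2=|c|^2|\theta(\rho(v')\Phi)|^2 .
\]
Take the mean over $v'\in V/\Lambda$. Since $\gamma$ preserves Haar measure on this torus, Lemma~\ref{lem:poisson}(iii) gives $|c|=1$. Thus $c^{-1}U$ belongs to $D$ and has linear part $\gamma$.

The last assertion follows because $D\cap N$ is discrete and cocompact in $N$, and $\Gamma$ is discrete and cocompact in $\JJ/N$.
\end{proof}

The compact manifold $X=D\backslash\JJ$ therefore carries a probability measure $\mathbb P$ that is invariant under right translation by $\JJ$. It fibers over $\Gamma\backslash(G\times G')$. The fiber through $DU$ consists of the points $D\zeta\rho(v)U$, and its conditional measure is Haar measure on $(D\cap N)\backslash N$.

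We identify an operator $U_1$ on $L^2(\C^n)$ with $U_1\otimes I$. Let $\widetilde G\subset\JJ$ be the identity component of the preimage of $G$ in $\Mp(V_1)$. It is a connected noncompact simple Lie group with finite center.

\begin{lemma}\label{lem:ergodic}
The action of $\widetilde G$ on $(X,\mathbb P)$ is ergodic.
\end{lemma}

\begin{proof}
Let $\psi\in L^\infty(X)$ be invariant under $\widetilde G$. The maps $(z,w)\mapsto(e^sz,e^{-s}w)$ belong to $G$. Let $A_s\in\widetilde G$ lie above them. Denote right translation on $L^2(X)$ by $R$. Since $R(A_s)$ is unitary and fixes $\psi$,
\[
\|R(\rho(z,0))\psi-\psi\|_2=\|R(A_s\rho(z,0)A_s^{-1})\psi-\psi\|_2=\|R(\rho(e^sz,0))\psi-\psi\|_2 .
\]
The right side tends to zero as $s\to-\infty$, so $\psi$ is invariant under $\rho(z,0)$. This is Mautner's argument, and with $s\to+\infty$ it applies to $\rho(0,w)$. The commutators of these operators give all the scalars $\zeta$. Hence $\psi$ is invariant under $\zeta\rho(v_1)$ for every $\zeta$ and every $v_1\in V_1$.

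On almost every fiber, $\psi(D\zeta\rho(v)U)$ is thus a function of $v\in V/\Lambda$ alone. The linear part of $U$ preserves $V_1$, so this function is invariant under translation by $V_1$. A character $\e(\omega(\lambda,\cdot))$ of $V/\Lambda$ has that invariance only if $\lambda_1=0$. By \eqref{eq:norm}, this forces $\lambda=0$. Therefore $\psi$ is constant on almost every fiber.

It follows that $\psi$ comes from a function on $G\times G'$ that is invariant under $\Gamma$ on the left and under $G$ on the right. Such a function depends only on the $G'$ coordinate. By Lemma~\ref{lem:group} it is invariant under a dense subgroup of $G'$, so it is constant almost everywhere.
\end{proof}

For $f\in\Sc(\C^n)$, define a continuous function on $X$ by
\[
W(f)(DU)=\theta\big(U(f\otimes\varphi)\big).
\]
For each $p\in X$, the map $f\mapsto W(f)(p)$ is a tempered distribution. If $U_1\otimes I\in\JJ$, then
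\begin{equation}\label{eq:equiv}
W(f)(pU_1)=W(U_1f)(p).
\end{equation}
For a Hermitian $n\times n$ matrix $H$, put $M_Hf(z)=\e(z^*Hz)f(z)$.

\begin{proposition}\label{prop:noise}
Let $f,f'\in\Sc(\C^n)$.
\begin{enumerate}
\item[\textup{(i)}] We have $|W(f)|\le C_nB(f)$ everywhere on $X$.
\item[\textup{(ii)}] We have $\E\,W(f)=0$, $\E\,W(f)W(f')=0$, and $\E\,W(f)\overline{W(f')}=\langle f,f'\rangle$.
\item[\textup{(iii)}] The maps $p\mapsto pM_H$ form a measure-preserving action of the additive group of Hermitian matrices. This action is mixing of all orders.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is Proposition~\ref{prop:bound}.

For (ii), integrate first over the fiber through $DU$. The first two means vanish after integration in $\zeta$. By Lemma~\ref{lem:poisson}(iii), the third equals
\[
\langle U(f\otimes\varphi),U(f'\otimes\varphi)\rangle=\langle f,f'\rangle .
\]

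For (iii), note that $M_H\in\Mp(V_1)$ has linear part $(z,w)\mapsto(z,w+2Hz)$. This map is complex linear and has determinant one. It preserves $h_1$ because $z^*Hz$ is real. So it lies in $G$, and the path $s\mapsto M_{sH}$ shows that $M_H\in\widetilde G$. Moreover, $M_H$ leaves every compact subset of $\widetilde G$ as $H\to\infty$. The assertion follows from Lemma~\ref{lem:ergodic} and (C).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $d=2b+1$ with $b\ge1$, and take $n=b+1$. For $z=(z_0,y)\in\C\times\C^b$, set
\[
\xi(z)=\big(|z_0|^2-|y|^2,\ 2\overline{z_0}\,y\big)\in\R\times\C^b=\R^d .
\]
For $a\in\Sc(\R^d)$, set
\[
f_a(z)=2^b\pi^{-1/2}\,z_0^{\,b-1}\,a(\xi(z)).
\]

\begin{lemma}\label{lem:cone}
The following statements hold.
\begin{enumerate}
\item[\textup{(i)}] We have $|\xi(z)|=|z|^2$ and $f_a\in\Sc(\C^n)$.
\item[\textup{(ii)}] The image of the measure $|f_a(z)|^2dz$ under $\xi$ is $|a(\xi)|^2|\xi|^{-1}d\xi$.
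\item[\textup{(iii)}] There is an injective linear map $H$ from $\R^{1+d}$ to the Hermitian matrices such that
\[
z^*H(t,x)z=t|\xi(z)|+x\cdot\xi(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\xi(z)|^2=(|z_0|^2-|y|^2)^2+4|z_0|^2|y|^2=|z|^4$. Since $\xi$ is a polynomial map, (i) follows.

For $z_0\ne0$, put $s=|z_0|^2$ and $\eta=\overline{z_0}\,y$. For fixed $z_0$ we have $dy=s^{-b}d\eta$, and $dz_0$ has image $\pi\,ds$. Thus $|z_0|^{2b-2}dz$ has image $\pi s^{-1}ds\,d\eta$ on $(0,\infty)\times\C^b$.

Write $\xi=(\xi_1,\xi')$. The formulas
\[
s=\tfrac12(|\xi|+\xi_1),\qquad\eta=\tfrac12\xi'
\]
define coordinates on the complement of a closed ray in $\R^d$. Since $\partial s/\partial\xi_1=s/|\xi|$, we obtain $|\xi|^{-1}d\xi=4^bs^{-1}ds\,d\eta$. This proves (ii).

The function $t|z|^2+x\cdot\xi(z)$ is a real quadratic form that is invariant under $z\mapsto iz$. It is therefore Hermitian, which defines $H(t,x)$. The map $\xi$ has dense image. So $H(t,x)=0$ implies that $t|\xi|+x\cdot\xi$ vanishes on $\R^d$, and hence that $(t,x)=0$.
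\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On the probability space $(X,\mathbb P)$, define
\begin{equation}\label{eq:u}
u_a(t,x)(p)=\sqrt2\operatorname{Re}W\big(M_{H(t,x)}f_a\big)(p)
=\sqrt2\operatorname{Re}W(f_a)\big(pM_{H(t,x)}\big).
\end{equation}
The two expressions agree by \eqref{eq:equiv}.

The map $(t,x)\mapsto M_{H(t,x)}f_a$ is smooth with values in $\Sc(\C^n)$. By Lemma~\ref{lem:cone},
\[
(\partial_t^2-\Delta)M_{H(t,x)}f_a=-4\pi^2\big(|z|^4-|\xi(z)|^2\big)M_{H(t,x)}f_a=0 .
\]
The first expression in \eqref{eq:u} therefore shows that every realization is a smooth solution of the wave equation.

The second expression, together with Proposition~\ref{prop:noise}(iii) and the injectivity of $H$, shows that $u_a$ is stationary and mixing of all orders. By Proposition~\ref{prop:noise}(i), it also gives
\[
\sup_{(t,x)\in\R^{1+d}}|u_a(t,x)|\le\sqrt2\,\max_X|W(f_a)|\le\sqrt2\,C_nB(f_a).
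\]

By Proposition~\ref{prop:noise}(ii) and Lemma~\ref{lem:cone}, the mean of $u_a$ is zero, and
\[
\E\,u_a(t,x)u_a(0,0)=\operatorname{Re}\langle M_{H(t,x)}f_a,f_a\rangle
=\int_{\R^d}\cos2\pi(t|\xi|+x\cdot\xi)\,|a(\xi)|^2\frac{d\xi}{|\xi|}.
\]
This proves (i)--(iii).

Finally, $a_s(\xi)=s^ba(s\xi)$ gives $f_{a_s}(z)=s^{n/2}f_a(\sqrt s\,z)$. This is the image of $f_a$ under a unitary dilation, whose linear part lies in $G$. By \eqref{eq:equiv}, $\max_X|W(f_{a_s})|=\max_X|W(f_a)|$. So the same constant serves for every $s>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:data}]
Take a nonzero $a\in C_c^\infty(\R^d\setminus\{0\})$, and consider the law of the pair $(u_a(0,\cdot),\partial_tu_a(0,\cdot))$. Its invariance and mixing properties follow from Theorem~\ref{thm:main}.

By \eqref{eq:u}, differentiation in $t$ or $x_j$ replaces $a$ by $2\pi i|\xi|a$ or $2\pi i\xi_ja$. These functions again lie in $C_c^\infty(\R^d\setminus\{0\})$, so each derivative is bounded by a deterministic constant. By Proposition~\ref{prop:noise}(ii), the covariances of the data are real parts of Fourier transforms of smooth compactly supported functions. Hence they are Schwartz functions.

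The variable $u_a(0,0)$ is bounded and has positive variance, so the law is not Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schr}]
Now $d=2n$. Identify $(\xi',\xi'')\in\R^n\times\R^n$ with $\xi'+i\xi''\in\C^n$. Put
\[
f_{t,x}(\xi)=\e(x\cdot\xi-t|\xi|^2)f(\xi),\qquad\text{so that}\quad f_{t,x}=\rho(0,x)M_{-tI}f .
\]
With $c_n=2^{n/2}|L|^{1/2}$, formula \eqref{eq:theta} gives $u(t,x)=\theta(f_{t,x}\otimes\varphi)$. Differentiating under the tempered distribution $\theta$ shows that $u$ solves the equation. Proposition~\ref{prop:bound} gives $|u|\le C_nB(f)$.

For $\lambda\in\Lambda$, write $\lambda_1=(z(\lambda),w(\lambda))$. Lemma~\ref{lem:poisson}(ii), with $v=((0,x),0)$, yields the absolutely convergent series
\[
u(t+s,x+x_0)\overline{u(t,x)}
=\sum_{\lambda\in\Lambda}\varepsilon(\lambda)\,\e(-z(\lambda)\cdot x)\,
\big\langle\rho(\lambda)(f_{t+s,x_0}\otimes\varphi),\,f_{t,0}\otimes\varphi\big\rangle .
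\]
Averaging in $x$ removes, in the limit, every term with $z(\lambda)\ne0$. If $z(\lambda)=0$, then $h_1(\lambda_1)=0$, and so $\lambda=0$ by \eqref{eq:norm}. The limit is therefore
\[
\langle f_{t+s,x_0},f_{t,0}\rangle=\int_{\R^d}|f(\xi)|^2\e(x_0\cdot\xi-s|\xi|^2)\,d\xi . \qedhere
\]
\end{proof}

\end{document}
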